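\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\n}{\mathbf n}
\newcommand{\hh}{\mathfrak h}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Var}{Var}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\title{\bf LIMITING LAWS FOR BROWNIAN MOTION PERTURBED BY AN ARBITRARY FUNCTION OF ITS POSITION, MAXIMUM, MINIMUM AND LOCAL TIME}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\bf Abstract.} Let $(X_t)$ be a Brownian motion started at $0$, with maximum $S_t$, minimum $-I_t$ and local time $L_t$ at $0$. We weight the Wiener measure by $f_t(X_t,S_t,I_t,L_t)$, assuming only that the Borel functions $f_t\ge0$ can be normalized. We give a necessary and sufficient condition for the weighted measures to converge on every $\F_s$ as $t\to\infty$. The condition bears on a six-dimensional statistic whose law is explicit. We also find all the limits. They are mixtures of a three-parameter family of recurrent diffusions and of two three-parameter families of transient processes, and we identify those which come from a function $f$ not depending on $t$. This settles, for arbitrary weights, the five penalization problems of Roynette, Vallois and Yor, including the one for down-crossings.

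\medskip
\noindent{\bf Key words and phrases}: penalization, maximum, minimum, local time, down-crossings, taboo process, log-concavity.

\smallskip
\noindent{\bf AMS subject classifications}: 60B10, 60G44, 60J50, 60J55, 60J65.
}

\section{Introduction}

\para{1.1} Let $P$ be the Wiener measure on the canonical space $\big(\mathcal C(\R_+,\R),(X_t),(\F_t)\big)$, with $X_0=0$. Put $S_t=\max_{u\le t}X_u$ and $I_t=-\min_{u\le t}X_u$, let $L_t$ be the local time at $0$, and set $Z_t=(X_t,S_t,I_t,L_t)$. A \emph{weight} is a family $F_t=f_t(Z_t)$, where $f_t\ge0$ is Borel and $0<E[F_t]<\infty$. It defines the probability measures
\[
Q_t=\frac{F_t}{E[F_t]}\cdot P .
\]
We say that $(Q_t)$ \emph{converges} if $Q_t(\Gamma)$ has a limit as $t\to\infty$, for all $s\ge0$ and $\Gamma\in\F_s$. By the Vitali--Hahn--Saks theorem, the limit is then a law $Q$ which is absolutely continuous with respect to $P$ on each $\F_s$, and
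\begin{equation}\label{contig}
t_n\to\infty,\quad \Gamma_n\in\F_s,\quad P(\Gamma_n)\to0\qquad\Longrightarrow\qquad Q_{t_n}(\Gamma_n)\to0 .
\end{equation}

Roynette, Vallois and Yor \cite{RVY2} proved convergence for certain weights $f(X_t,A_t)$, where $A_t$ is one of $S_t$, $(S_t,t)$, $L_t$, $(S_t,I_t,L_t)$, or a number of down-crossings $D_t$. For the triple $(S_t,I_t,L_t)$, their weights are
\begin{equation}\label{Anu}
F_t=\int e^{\frac12(\frac1a+\frac1b)L_t}\,1_{\{S_t\le a,\ I_t\le b\}}\,\nu(da,db),
\end{equation}
where the probability $\nu$ is carried by $[\alpha,\infty)^2$ for some $\alpha>0$.

\para{1.2} Many other sufficient conditions have been found since. Integrable and exponential functions of $(X_t,S_t)$ are treated in \cite{RVY3}, and two classes of compactly supported functions of $(S_t,I_t)$ in \cite{RVY10}. Najnudel \cite{Naj} considers dominated functionals of the field of local times. The monographs \cite{RYbook,NRY} give a unified account of a large class of weights, by means of a $\sigma$-finite measure. In the converse direction, Ob\l\'oj \cite{Ob} describes the local martingales which are functions of $(X_t,S_t)$. For Brownian motion absorbed at one level, Fran\c cois-\'Elie and Mazzolo \cite{FM} deduce local convergence from the convergence of the law of the terminal speed, and classify the resulting laws.

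To our knowledge, these works contain neither a necessary and sufficient condition for weights depending jointly on $(S_t,I_t,L_t)$, nor the list of the corresponding limits. We obtain both.

\para{1.3} We begin with the limits. For $\gamma\in\R$ we always write $k=\sqrt{2\gamma}$, which is imaginary if $\gamma<0$, and
\[
\sh(y)=\sh_\gamma(y)=\frac{\sinh ky}{k},\qquad \ct(y)=\ct_\gamma(y)=k\coth ky .
\]
Thus $\sh_0(y)=y$ and $\ct_0(y)=1/y$. For $\gamma\ge0$ we put $\ct(\infty)=k$. Given $\theta=(\gamma,p,q)\in\R^3$, let
\[
h_\theta(x)=\cosh kx-p\sh(x^+)-q\sh(x^-).
\]
Let $a(\theta)>0$ and $-b(\theta)<0$ be the zeros of $h_\theta$ nearest to the origin, taken to be infinite when there is none. We denote by $Q^\theta$ the law whose density on $\F_s$ is the martingale
\begin{equation}\label{Mtheta}
M^\theta_s=h_\theta(X_s)\,e^{-\gamma s+\frac{p+q}2L_s}\,1_{\{S_s<a(\theta),\ I_s<b(\theta)\}} .
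\end{equation}
It is the law of a recurrent diffusion when $\theta$ belongs to
\[
\Theta_r=\{\gamma<0\}\cup\{\gamma\ge0,\ p\wedge q\ge k\}.
\]
The values $\theta=(0,1/a,1/b)$ give the taboo processes of \cite{Kn,RVY2}.

Next, for $\gamma,i,u>0$, let $Q_+^{\gamma,i,u}$ be the law of Brownian motion with drift $k$, conditioned on $I_\infty=i$ and $L_\infty=u$. A construction which includes $\gamma=0$ is given in Section \ref{sQ}. Let $Q_-^{\gamma,i,u}$ be its image under $X\mapsto-X$. We call these laws \emph{elementary}:

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Law & Parameters & Behaviour at infinity\\ \hline
$Q^\theta$ & $\theta\in\Theta_r$ & $S_\infty=a(\theta)$, $I_\infty=b(\theta)$, $L_\infty=\infty$\\
$Q_+^{\gamma,i,u}$ & $\gamma\ge0$, $i,u>0$ & $X_t\to+\infty$ at speed $k$, $I_\infty=i$, $L_\infty=u$\\
$Q_-^{\gamma,i,u}$ & $\gamma\ge0$, $i,u>0$ & $X_t\to-\infty$ at speed $k$, $S_\infty=i$, $L_\infty=u$\\ \hline
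\end{tabular}
\end{center}

Let $\mathcal E=\Theta_r\sqcup\mathcal E_+\sqcup\mathcal E_-$ be the union of the three parameter sets. For a probability $\mu$ on $\mathcal E$, let $Q^\mu$ be the corresponding mixture of elementary laws. We call $\mu$ \emph{regular} if the $(i,u)$-marginals of its restrictions to $\mathcal E_+$ and $\mathcal E_-$ are absolutely continuous.

\begin{theo}\label{T1}
\begin{enumerate}
\item A law $Q$ is the limit of $(Q_t)$ for some weight if and only if $Q=Q^\mu$ with $\mu$ regular. The measure $\mu$ is unique.
\item Such a law is the limit for some weight $f(Z_t)$, with $f$ independent of $t$, if and only if $\gamma$ is $\mu$-a.s.\ constant. For any such $f$, we have $E[F_{t+s}]/E[F_t]\to e^{\gamma s}$.
\end{enumerate}
\end{theo}

The density martingale of $Q^\mu$ is computed in Proposition \ref{Pmart}. It was noticed in \cite[\S1.3]{RVY2} that in each example the martingale is an exponential of time multiplied by a function of the state. By point 2, this is always so.

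\para{1.4} We turn to the criterion. For $z=(x,a,b,l)$ with $0<x<a$ and $b,l>0$, and for $\gamma>-\pi^2/(2(a\vee b)^2)$, put
\begin{equation}\label{G}
G_\gamma(z)=\frac{l\,e^{-\frac l2(\ct(a)+\ct(b))}}{2\sh(a)^2\sh(b)^2}\Big(\sh(x)+\frac l2\,\frac{\sh(a-x)}{\sh(a)}\Big).
\end{equation}
For $x<0$ put $G_\gamma(x,a,b,l)=G_\gamma(-x,b,a,l)$. This is the Laplace transform in $t$ of the density of $Z_t$. Define $\gamma_t(z)$ and $\theta_t(z)$ by
\begin{equation}\label{saddle}
-\partial_\gamma\log G_\gamma(z)=t,\qquad \theta_t(z)=\big(\gamma,\ct_\gamma(a),\ct_\gamma(b)\big)\qquad\text{at }\gamma=\gamma_t(z).
\end{equation}
We write $\theta_t=\theta_t(Z_t)$. Note that $a(\theta_t)=S_t$ and $b(\theta_t)=I_t$.

Let $\rho_t=\frac12(S_t\vee I_t)$. Among the excursions from $0$ completed before time $t$, we \emph{mark} the positive ones of height at least $S_t\wedge\rho_t$ and the negative ones of depth at least $I_t\wedge\rho_t$. Let $N_t^+$ and $N_t^-$ be their numbers. Our statistic is
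\[
\xi_t=(\theta_t,L_t,N^+_t,N^-_t)\in\Xi:=\R^3\times(0,\infty]\times\{0,1,\dots,\infty\}^2 .
\]
Its law under $Q_t$ is obtained by integrating $f_t$ against a known density (Remark \ref{Rlaw}). Formulas \eqref{K1}--\eqref{K2} below define an explicit Markov kernel $\Lambda$ from a subset of $\Xi$, whose points we call admissible, to $\mathcal E$.

\begin{theo}\label{T2}
For an arbitrary weight, $(Q_t)$ converges if and only if the three following conditions hold.
\begin{enumerate}
\item[(i)] $\displaystyle\lim_{K\to\infty}\limsup_{t\to\infty}Q_t\big(|\theta_t|+1/L_t>K\big)=0$.
\item[(ii)] For every $K$, and all Borel sets $B_t\subset[0,K]$ and $B'_t\subset[0,K]^2$ whose Lebesgue measures tend to $0$,
\[
Q_t\big(I_t\in B_t,\ L_t\le K,\ N_t^-\ge1\big)+Q_t\big((I_t,L_t)\in B'_t,\ N^+_t=0\big)\longrightarrow0,
\]
and the same holds with $(S,N^-,N^+)$ in place of $(I,N^+,N^-)$.
\item[(iii)] The measure $\mu=\nu\Lambda$ is the same for all limit points $\nu$, as $t\to\infty$, of the law of $\xi_t$ under $Q_t$. (Under (i), each such $\nu$ is carried by the admissible points.)
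\end{enumerate}
The limit is then $Q^\mu$.
\end{theo}

Conditions (i) and (iii) hold as soon as $\xi_t$ converges in law in $\Xi$. Condition (ii) is automatic when $L_t\to\infty$. For recurrent limits the criterion becomes simpler and the convergence stronger.

\begin{cor}\label{C}
\begin{enumerate}
\item $(Q_t)$ converges to a law under which $L_\infty=\infty$ a.s.\ if and only if, under $Q_t$, $L_t\to\infty$ in probability and $\theta_t$ converges in law to a probability $\mu$ carried by $\Theta_r$. The limit is $Q^\mu$.
\item $(Q_t)$ converges to a law under which $X$ is a.s.\ bounded if and only if, under $Q_t$, the triple $(S_t,I_t,L_t/t)$ converges in law to a probability on $(0,\infty)^3$.
\end{enumerate}
In both cases the convergence holds in total variation on every $\F_s$.
\end{cor}

\para{1.5} Section \ref{sN} fixes the notation, and Section \ref{sQ} describes the limiting processes. The theorems are proved in Section \ref{sP}. There we replace the fixed horizon by an exponentially tilted one, and come back by a local limit theorem. This scheme is classical; see \cite{DF}, and \cite{Sch} for a recent application to Brownian additive functionals. The difficulty is that an arbitrary weight may charge any terminal state, so that the tilted horizon need not be asymptotically Gaussian. We obtain estimates valid for all states from the fact that it always has a log-concave summand carrying at least half of its variance. Down-crossings and the weights \eqref{Anu} are considered in Section \ref{sA}.

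\section{Notation}\label{sN}

The facts from excursion theory listed here are standard; see \cite[Ch.~XII]{RevYor}.

\begin{itemize}
\item $X_t^*=S_t\vee I_t$, $T_y$ is the hitting time of $y$, and $(\tau_l)$ is the inverse of $L$. The total variation norm on $\F_s$ is $\|\cdot\|_s$.

\item Put $\lambda_j(y)=j^2\pi^2/(2y^2)$. For $\gamma>-\lambda_1(y)$ we have $\ct'(y)=-1/\sh(y)^2$ and
\begin{equation}\label{prod}
\sh(y)=y\prod_{j\ge1}\Big(1+\frac\gamma{\lambda_j(y)}\Big),\qquad
\ct(y)=\frac1y+\frac2y\sum_{j\ge1}\frac{\gamma}{\gamma+\lambda_j(y)} .
\end{equation}

\item A \emph{$\gamma$-climb to $y$} is the diffusion with generator $\frac12\partial^2+\ct(\cdot)\partial$, started at $0$ and stopped at $y$. Its law has density $e^{-\gamma T_y}\sh(y)/y$ with respect to that of the stopped three-dimensional Bessel process. Its duration $U_y$ is a sum of independent exponential variables with rates $\gamma+\lambda_j(y)$. For $\gamma\ge0$ we allow $y=\infty$. Downward climbs are defined by symmetry.

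\item $\n$ is It\^o's measure, $\zeta$ is the duration of a path, and $\hh$ is the signed height of an excursion $e$. We put $\n_\gamma=e^{-\gamma\zeta}\,\n$, and write $\n_\gamma^{a,b}$ for its restriction to $\{-b<\hh<a\}$. By Williams' description,
\begin{equation}\label{height}
\n_\gamma(y<\hh<a)=\tfrac12\big(\ct(y)-\ct(a)\big),\qquad 0<y<a .
\end{equation}
Given $\hh=y$, the excursion consists of two independent $\gamma$-climbs to $y$ put back to back. We call it a \emph{$\gamma$-excursion of height $y$}. Up to a time $r$ preceding its end, an upward $\gamma$-climb has the law
\begin{equation}\label{climb}
2e^{-\gamma r}\sh(e_r^+)\,1_{\{r<\zeta\}}\cdot\n .
\end{equation}

\item We have
\begin{equation}\label{tau}
E\big[e^{-\gamma\tau_l};\,S_{\tau_l}<a,\ I_{\tau_l}<b\big]=e^{-\frac l2(\ct(a)+\ct(b))} .
\end{equation}
Under the corresponding normalized measure, the excursions form a Poisson process on $(0,l)$ with intensity $\n_\gamma^{a,b}$. Moreover, for $0<x<a$,
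\begin{equation}\label{mea}
\int_0^\infty\! e^{-\gamma r}\,\frac{\n(e_r\in dx,\ r<T_a)}{dx}\,dr
=E_x\big[e^{-\gamma T_0};T_0<T_a\big]=\frac{\sh(a-x)}{\sh(a)}=\sh(x)\big(\ct(x)-\ct(a)\big).
\end{equation}

\item With a superscript denoting killing and $\circ$ denoting concatenation, the last exit decomposition reads
\begin{equation}\label{last}
\int_0^\infty P^{(t)}\,dt=\int_0^\infty P^{(\tau_l)}\,dl\ \circ\ \int_0^\infty\n^{(r)}(\,\cdot\,;\,r<\zeta)\,dr .
\end{equation}
The second piece is called the \emph{meander}.

\item When we argue along a sequence, we usually omit its index and denote limits by a star. The letters $c,C$ denote positive constants which may change.
\end{itemize}

\section{The $Q$-processes and their martingales}\label{sQ}

\subsection{Construction}

In the sense of distributions, $h_\theta''=2\gamma h_\theta-(p+q)\delta_0$. By the It\^o--Tanaka formula, $M^\theta$ is therefore a local martingale. For $\theta$ in a compact set it is bounded on $[0,s]$ by $e^{C(1+X_s^*+L_s)}$, so it is a martingale. The zeros of $h_\theta$ are simple, hence $a(\cdot)$ and $b(\cdot)$ are continuous with values in $(0,\infty]$. It follows that $\theta\mapsto Q^\theta$ is continuous for $\|\cdot\|_s$.

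By \eqref{Mtheta}, the excursion measure of $Q^\theta$, up to a time $r<\zeta$, is $e^{-\gamma r}h_\theta(e_r)1_{\{r<T_a\wedge T_{-b}\}}\cdot\n$, where $a=a(\theta)$ and $b=b(\theta)$. For $\theta\in\Theta_r$ this is $\n_\gamma^{a,b}$, by \eqref{mea}. For $\gamma=0$ and arbitrary $p,q$, \eqref{climb} shows that it is $\n_0^{a,b}$, together with infinite upward climbs at rate $p^-/2$ and infinite downward climbs at rate $q^-/2$.

We need a second family. Let $\gamma\ge0$, let $a,b\in(0,\infty]$ with $a\vee b=\infty$, let $l\in(0,\infty)$, and let $n_+,n_-\ge0$ be integers with $n_++n_-\ge1$. Take the following independent pieces:
\begin{itemize}
\item a Poisson process of excursions on $(0,l)$, with intensity $\n_\gamma^{a,b}$;
\item $n_+$ $\gamma$-excursions of height $a$ and $n_-$ of height $-b$, called marked, placed at independent uniform points of $(0,l)$; an excursion of infinite height means an infinite climb;
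\item at the point $l$, an infinite climb, upward if $a=\infty$ and downward otherwise.
\end{itemize}
Concatenate them in the order of local time, up to and including the first infinite climb. We call the resulting law $Q[\gamma,a,b,l,n_+,n_-]$. The transient elementary laws are
\[
Q_+^{\gamma,i,u}=Q[\gamma,\infty,i,u,0,1],\qquad Q_-^{\gamma,i,u}=Q[\gamma,i,\infty,u,1,0].
\]
The first excursion which leaves $(-r,r)$ begins with a climb. Hence
\begin{equation}\label{noexp}
Q[\gamma,a,b,l,n_+,n_-](X_s^*\ge r)\le e^sE[e^{-U_r}]=e^s\,\frac{\sh_\gamma(r)}{\sh_{\gamma+1}(r)},
\end{equation}
and this tends to $0$ as $r\to\infty$, uniformly for bounded $\gamma$.

\begin{lemma}\label{Lcont}
\begin{enumerate}
\item Suppose that $\gamma\to\gamma_*\ge0$, $a\to a_*$ and $b\to b_*$ in $(0,\infty]$, $\ct_\gamma(a)\to\ct_{\gamma_*}(a_*)$ and $\ct_\gamma(b)\to\ct_{\gamma_*}(b_*)$. Stop every excursion when it leaves $(-r,r)$. Then the Poisson process with intensity $\n_\gamma^{a,b}$ converges in total variation on bounded intervals.
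\item The law $Q[\gamma,a,b,l,n_+,n_-]$ is weakly continuous in its parameters.
\end{enumerate}
\end{lemma}

\begin{proof}
1) After stopping, the intensity is $\n_\gamma^{a\wedge r,b\wedge r}$, plus $\frac12(\ct(r)-\ct(a))^+$ times the law of a climb to $r$, plus the analogous downward term. Each term converges in Hellinger distance, by dominated convergence. This implies convergence in total variation of the Poisson processes.

2) By \eqref{noexp} we may stop the path when it leaves $(-r,r)$, for a large $r$. The Poisson process, the uniform points and the climbs to $\pm r$ converge in total variation. A marked excursion whose height has a finite limit converges weakly, by scaling. Finally, the inverse local time of the Poisson process is a.s.\ continuous at the fixed point $l_*$. So the pieces can be coupled in such a way that the concatenated paths converge uniformly, in probability.
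\end{proof}

\subsection{Disintegration into elementary laws}

Let $\xi=(\theta,l,n_+,n_-)\in\Xi$, and write $a=a(\theta)$, $b=b(\theta)$. We call $\xi$ \emph{admissible} if $\theta$ lies in the closed set $\Theta=\Theta_r\cup\{\gamma=0\}$ and one of the following holds.
\begin{itemize}
\item $l=\infty$. We then put $Q^\xi=Q^\theta$.
\item $l<\infty$, $a\vee b=\infty$ (so $\gamma\ge0$), $1\le n_++n_-<\infty$, $n_+\le1$ if $a<\infty$, and $n_-\le1$ if $b<\infty$. We then put $Q^\xi=Q[\gamma,a,b,l,n_+,n_-]$.
\end{itemize}

If $l=\infty$ and $\theta\in\Theta_r$, set $\Lambda(\xi,\cdot)=\delta_\theta$. In all other cases, $\Lambda(\xi,\cdot)$ is carried by the points of $\mathcal E_\pm$ which have the same $\gamma$ as $\xi$. Its part on $\mathcal E_+$ vanishes if $a<\infty$. If $a=\infty$, this part is given by
\begin{align}
\Lambda(\xi;\,i\le y,\,du)&=\tfrac12\,p^-\exp\Big\{-\frac u2\big(p^-+(1/y-q)^+\big)\Big\}\,du&&\text{if }l=\infty,\label{K1}\\
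\Lambda(\xi;\,i\le y,\,du)&=\Big(1-\frac ul\Big)^{n_-1_{\{y<b\}}}e^{-\frac u2(\ct(y\wedge b)-\ct(b))}\,\beta(du)&&\text{if }l<\infty.\label{K2}
\end{align}
Here $\beta$ is the law of the least of $n_+$ uniform points of $(0,l)$, with $\beta=\delta_l$ if $n_+=0$, and $0^0=1$. The part on $\mathcal E_-$ is defined symmetrically.

\begin{prop}\label{Pdis}
For every admissible $\xi$, the law $Q^\xi$ is the mixture of the elementary laws under $\Lambda(\xi,\cdot)$.
\end{prop}

\begin{proof}
We may assume that the path ends with an infinite climb. By \eqref{height}, the right-hand sides of \eqref{K1} and \eqref{K2} give the probability that this climb is upward, starts at a local time in $du$, and is preceded by no excursion deeper than $y$. Condition on $u$ and on the depth $i$ of the deepest earlier excursion. Whether or not it is marked, this excursion is a $\gamma$-excursion of height $-i$, placed uniformly in $(0,u)$. The others form a Poisson process with intensity $\n_\gamma^{\infty,i}$. This is the description of $Q_+^{\gamma,i,u}$.
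\end{proof}

\begin{rem}
Different measures $\nu$ may give the same mixture $\int Q^\xi\nu(d\xi)$. For example, \eqref{Mtheta} shows that $2Q^{(0,-1,-1)}=Q^{(0,-2,0)}+Q^{(0,0,-2)}$. This is why $\Lambda$ appears in Theorem \ref{T2}.
\end{rem}

\subsection{The martingales}

Put $\omega_\gamma(i,u)=u\,e^{-\frac u2(k+\ct(i))}/(4\sh(i)^2)$. If $\mu$ is regular, its part on $\mathcal E_+$ can be written as $\omega_\gamma(i,u)\,\kappa(i,u;d\gamma)\,di\,du$, for a positive kernel $\kappa$.

\begin{prop}\label{Pmart}
The law $Q^\mu$ determines $\mu$. It is absolutely continuous on every $\F_s$ if and only if $\mu$ is regular. Its density is then $M^\mu_s=\int_{\Theta_r}M_s^\theta\,\mu(d\theta)+M_s^++M_s^-$, where
\begin{equation}\label{Mplus}
M_s^+=\int e^{-\gamma s}\sh_\gamma(X_s^+)\,\kappa(I_s,L_s;d\gamma)
+\frac12E\Big[\int_s^\infty dL_v\int e^{-\gamma v}\kappa(I_v,L_v;d\gamma)\,\Big|\,\F_s\Big]
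\end{equation}
and $M^-_s$ is defined symmetrically. In particular
\begin{equation}\label{Lap}
M_s^\mu=H(s,Z_s),\qquad H(s,z)=\int e^{-\gamma s}\,\chi(z,d\gamma),
\end{equation}
for a positive kernel $\chi$. Restricting $\chi$ to a set of values of $\gamma$ amounts to restricting $\mu$ to that set.
\end{prop}

\begin{proof}
The parameter of an elementary law can be read from the path, by the table of \S1.3. In the recurrent case, $\gamma$ is found from \eqref{height} and the law of large numbers for the excursions. So $\mu$ is the law of a path functional under $Q^\mu$.

If $X_t\to+\infty$, then $(I_\infty,L_\infty)=(I_s,L_s)$ for large $s$. Under $P$ the pair $(I_s,L_s)$ has a density. Hence local absolute continuity forces $\mu$ to be regular.

Conversely, let $\mu$ be regular. By \eqref{tau}, $2\omega_\gamma(i,u)\,di=E[e^{-\gamma\tau_u};I_{\tau_u}\in di]$. So the part of $Q^\mu$ coming from $\mathcal E_+$ is obtained by taking a path under $\frac12\int P^{(\tau_u)}du$, choosing $\gamma$ under $e^{-\gamma\tau_u}\kappa(I_{\tau_u},u;d\gamma)$, and appending an infinite $\gamma$-climb. On $\F_s$, the event $\{\tau_u>s\}$ gives the second term of \eqref{Mplus}. The event $\{\tau_u\le s\}$ gives the first, by \eqref{climb} and the last exit decomposition at time $s$. The Markov property of $Z$ then yields \eqref{Lap}.
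\end{proof}

\section{Penalization}\label{sP}

Let $m_t(z)$ be the density of $Z_t$, and let $P_t^z=P(\,\cdot\mid Z_t=z)$. Whatever the weight, $P_t^z$ is also the conditional law of the path given $Z_t=z$ under $Q_t$. We shall estimate it uniformly in $z$.

\subsection{Conditioning on $Z_t$}\label{ssCond}

Let $z=(x,a,b,l)$ and $\gamma>-\lambda_1(a\vee b)$. We take $x>0$, the other case being symmetric. Multiply \eqref{last} by $e^{-\gamma\zeta}$. By \eqref{tau} and \eqref{mea}, the set $\{X_\zeta\in dx,\ S_\zeta<a,\ I_\zeta<b,\ L_\zeta\in dl\}$ then has mass
\[
e^{-\frac l2(\ct(a)+\ct(b))}\,\frac{\sh(a-x)}{\sh(a)}\,dx\,dl .
\]
Differentiation in $a$ and $b$ gives $\int_0^\infty e^{-\gamma t}m_t(z)\,dt=G_\gamma(z)$. Apply the Mecke formula to the extreme excursions. We find that the conditional law $\Pi^{z,\gamma}$ of the path, given $Z_\zeta=z$, is the concatenation of the following independent pieces:
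\begin{itemize}
\item a Poisson process on $(0,l)$ with intensity $\n_\gamma^{a,b}$;
\item a $\gamma$-excursion of height $-b$, at a uniform point of $(0,l)$;
\item either a meander which begins with a $\gamma$-climb to $a$; or a $\gamma$-excursion of height $a$ at a uniform point, together with a meander staying below $a$. The probabilities of these two options are proportional to the two terms in the parenthesis of \eqref{G}.
\end{itemize}
If $g$ is the density of $\zeta$ under $\Pi^{z,\gamma}$, then
\begin{equation}\label{tilt}
m_t(z)=e^{\gamma t}G_\gamma(z)\,g(t),\qquad P_t^z=\Pi^{z,\gamma}(\,\cdot\mid\zeta=t)\ \text{ on }\F_t .
\end{equation}
Disintegration gives these identities for a.e.\ $t$. In each use below, both sides are continuous in $t$ once they are integrated against a continuous compactly supported function of $z$. So they hold for every $t$ and a.e.\ $z$, and we discard the exceptional $z$.

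The mean of $\zeta$ is $-\partial_\gamma\log G_\gamma(z)$. It is continuous and strictly decreasing in $\gamma$, and the decomposition in \S\ref{ssLLT} shows that its range is $(0,\infty)$. Thus \eqref{saddle} has exactly one solution, which is the tilt giving $\zeta$ the mean $t$.

\begin{rem}\label{Rlaw}
Let $\rho=\frac12(a\vee b)$ and $x>0$. The above description also gives the Laplace transform in $t$ of $E[v_+^{N_t^+}v_-^{N_t^-};Z_t\in dz]/dz$. In \eqref{G}, multiply the second term of the parenthesis by $v_+$, and the whole expression by
\[
v_-\exp\Big\{-\frac l2(1-v_+)\big(\ct(a\wedge\rho)-\ct(a)\big)-\frac l2(1-v_-)\big(\ct(b\wedge\rho)-\ct(b)\big)\Big\}.
\]
\end{rem}

\subsection{A local limit theorem valid for all states}\label{ssLLT}

Let $\mathcal L$ be the class of infinitely divisible laws on $\R$ which have a log-concave density and no negative jumps. It is stable under convolution. We use three known facts.
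\begin{itemize}
\item A log-concave density with variance $\sigma^2$ is bounded by $\sqrt2/\sigma$ \cite[Lemma 3.6]{SHD}. Hence centred laws of $\mathcal L$, with variances in a compact subset of $(0,\infty)$, have a subsequence converging weakly to a law of $\mathcal L$.
\item If log-concave densities converge weakly to a log-concave density, then the moments converge, and the densities converge uniformly on every closed set of continuity points of the limit \cite[Theorem 2.1]{SHD}.
\item A non-degenerate infinitely divisible law without negative jumps is not bounded above \cite[Theorem 24.7]{Sato}. So a density of $\mathcal L$ is positive and continuous on some half-line $(\alpha,\infty)$, with $\alpha\ge-\infty$, and vanishes to the left of $\alpha$.
\end{itemize}

\begin{lemma}\label{L1}
Let $V_n$ be centred, with law in $\mathcal L$, density $v_n$, and variance in a fixed compact subset of $(0,\infty)$. Let $R_n$ be independent of $V_n$. Suppose that $V_n+R_n$ converges in law, and that the limit has a density $g_*$ which is continuous at $0$. Then $E[v_n(-R_n)]\to g_*(0)$. Moreover, if $\varepsilon_n\to0$ in probability, then
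\[
E\big|v_n(-R_n+\varepsilon_n)-v_n(-R_n)\big|\to0 .
\]
\end{lemma}

\begin{proof}
Along a subsequence, $V_n\to V$ and $R_n\to R$ in law. Let $v$ be the density of $V$. Its only possible discontinuity is an upward jump at $\alpha$. The function $y\mapsto E[v(y-R)]$ equals $g_*$ a.e., and its one-sided limits at $0$ differ by $v(\alpha+)P(R=-\alpha)$. This product must therefore vanish, so $v$ is a.s.\ continuous at $-R$. The $v_n$ are uniformly bounded, and $v_n(y_n)\to v(y)$ whenever $y_n\to y$ and $v$ is continuous at $y$. Both claims follow from Skorokhod's representation.
\end{proof}

We now decompose $\zeta$ under $\Pi^{z,\gamma}$, still with $x>0$. By \eqref{height} and \eqref{mea}, $G_\gamma(z)$ is proportional, as a function of $\gamma$, to
\begin{equation}\label{fact}
\bigg[\frac{e^{-l\ct(a)/2}}{\sh(a)}\Big(\frac{e^{-l\ct(b)/4}}{\sh(b)}\Big)^2\bigg]\cdot
\bigg[\frac{\sh(x)}{\sh(a)}\Big(1+l\,\n_\gamma(x<\hh<a)\Big)\bigg].
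\end{equation}
Accordingly, $\zeta$ has the law of an independent sum $V+R$. We put
\begin{equation}\label{sigma}
\sigma^2=\Var V=\Var U_a+2\Var U_b+l\,\n_\gamma^{a,b}(\zeta^2).
\end{equation}

Write $\lambda_j=\lambda_j(a)$, $w_j=1/(\gamma+\lambda_j)$ and $\kappa_j=l\lambda_jw_j/a$. Let $\mathbf G(n)$ denote a gamma variable of shape $n$, with $\mathbf G(0)=0$. By \eqref{prod}, the factor $e^{-l\ct(a)/2}/\sh(a)$ corresponds to the independent sum of the \emph{modes}
\[
Y_j=w_j\,\mathbf G\big(1+\mathrm{Poisson}(\kappa_j)\big),\qquad \Var Y_j=w_j^2(1+2\kappa_j).
\]
The density of $Y_j/w_j$ is $e^{-\kappa_j-y}I_0(2\sqrt{\kappa_jy})$, with $I_0$ the modified Bessel function. It is log-concave, because $I_0(2\sqrt y)$ is a product of factors $1+cy$ with $c>0$. This is a known property of the non-central chi-square law with two degrees of freedom; see \cite{Yu}. The factor involving $b$ gives similar modes, which come in identical pairs. Hence the law of $V$ is in $\mathcal L$, and $g\le\sqrt2/\sigma$.

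The variable $R$ has the two following properties.

\smallskip
(R1) $\Var R\le\sigma^2$. Indeed, $\sh(x)/\sh(a)$ corresponds to the part of a climb between $x$ and $a$, whose duration has variance at most $\Var U_a$. The last factor of \eqref{fact} corresponds to a variable with second moment at most $l\,\n_\gamma^{a,b}(\zeta^2)$.

\smallskip
(R2) $R$ has the law of $\sum_jw_j\mathbf G(K_j)$, for some random $K_j\in\{0,1,2\}$. Indeed, the second bracket of \eqref{fact} equals $\sh(x)/\sh(a)+\frac l2\sh(a-x)/\sh(a)^2$, and for $y<a$ the ratio $\sh(y)/\sh(a)$ is proportional to
\[
\prod_j\Big(\frac{y^2}{a^2}+\Big(1-\frac{y^2}{a^2}\Big)\frac{\lambda_j}{\gamma+\lambda_j}\Big).
\]

\begin{lemma}\label{L2}
Every sequence of pairs $(z,\gamma)$ has a subsequence along which $(\zeta-E\zeta)/\sigma$ converges in law, under $\Pi^{z,\gamma}$, to a limit whose density is continuous and positive at $0$. Consequently there is an absolute constant $c_0>0$ such that
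\begin{equation}\label{lower}
g(t)\ge c_0/\sigma\qquad\text{whenever }\gamma=\gamma_t(z).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $(V-EV)/\sigma$ and $(R-ER)/\sigma$ converge in law to $V_*$ and $R_*$. These limits are centred, by (R1). We may also assume that the largest share of $\sigma^2$ carried by a single mode converges.

1) Suppose that this share has a limit less than $1$. The modes can then be split into two groups whose shares are bounded below. So $V_*$ is a sum of two independent variables with bounded densities, and $V_*+R_*$ has a continuous density.

2) Suppose that the share tends to $1$. The dominant mode is not one of a pair, so it is some $Y_j$. Now
\[
\frac{\Var Y_{j+1}}{\Var Y_j}\ge\Big(\frac{w_{j+1}}{w_j}\Big)^3,\qquad
\frac{w_{j+1}}{w_j}\ge\frac{j^2-1}{(j+1)^2-1}.
\]
Hence $j=1$ and $w_2/w_1\to0$, which means that $\lambda_1w_1\to\infty$. Therefore $\sum_{j\ge2}w_j\le3/(4\lambda_1)=o(w_1)$. By (R2), up to a constant and an error which is $o(\sigma)$ in probability, $\zeta$ has the law of $w_1\mathbf G(K)$, where $1\le K\le3+\mathrm{Poisson}(\kappa_1)$.

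If $\kappa_1\to\infty$, then $V_*$ is Gaussian and the limiting density is continuous. Otherwise, along a subsequence, the limit is a translate of $w\,\mathbf G(K_*)$, with $w>0$ and $K_*\ge1$. Its density is continuous in the interior of its support, and this interior contains the mean $0$.

3) In all cases, by the proof of Lemma \ref{L1}, the value of the limiting density at $0$ is $E[v(-R_*)]$, where $v$ is the density of $V_*$. It is positive, since $v>0$ on $[0,\infty)$ and $P(R_*\le0)>0$. By Lemma \ref{L1} it is also the limit of $\sigma g(E\zeta)$. This gives \eqref{lower}.
\end{proof}

\subsection{Case 1: large local time}

\begin{prop}\label{PA}
Let $t\to\infty$, $l\to\infty$ and $\theta_t(z)\to\theta_*\in\R^3$ along a sequence. Then $\|P_t^z-Q^{\theta_*}\|_s\to0$ for every $s$.
\end{prop}

\begin{proof}
Write $\theta=\theta_t(z)=(\gamma,p,q)$. We have $a\to a(\theta_*)$ and $b\to b(\theta_*)$. Fix $\varepsilon>0$ such that $a,b\ge2\varepsilon$.

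1) Apply the Markov property at time $s$, on the event $\{S_s<a,\ I_s<b,\ L_s<l\}$. Keep only the paths which then reach $0$ before leaving $(-b,a)$. By \eqref{mea} and \eqref{tilt}, $P_t^z$ dominates on $\F_s$ the measure whose density on this event is
\begin{equation}\label{dens}
e^{-\gamma s}h_\theta(y)\,\frac{G_\gamma(z')}{G_\gamma(z)}\,\frac{\tilde g(t-s)}{g(t)},\qquad y=X_s,\quad l'=L_s,\quad z'=(x,a,b,l-l').
\end{equation}
Here $\tilde g$ is the density of an independent sum $V'+R'+T$. The variables $V'$ and $R'$ are those attached to $(z',\gamma)$. The variable $T$ is the time taken to reach $0$ from $y$, under the normalized weight $e^{-\gamma T_0}1_{\{T_0<T_a\wedge T_{-b}\}}$.

Fix $l'$, and fix $y\ne0$ in $(-b(\theta_*),a(\theta_*))$. By \eqref{G}, $G_\gamma(z')/G_\gamma(z)\to e^{l'(p_*+q_*)/2}$. We show that the last ratio in \eqref{dens} tends to $1$.

2) By \eqref{sigma}, $\n_\gamma^{a,b}(\zeta^2)\le\sigma^2/l$. Since $\n_\gamma^{\varepsilon,\varepsilon}(\zeta^2)$ is bounded below, $\sigma\to\infty$.

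We may write $V=V'+W$, where $W$ is the total duration of the Poisson excursions over a local time $l'$. By \eqref{height}, the mass $\n_\gamma^{a,b}(|\hh|\ge\varepsilon)=\ct(\varepsilon)-(p+q)/2$ is bounded. So, by Cauchy--Schwarz,
\[
EW=l'\,\n_\gamma^{a,b}(\zeta)\le l'\,\n_\gamma^{\varepsilon,\varepsilon}(\zeta)+C\,\n_\gamma^{a,b}(\zeta^2)^{1/2}=o(\sigma).
\]
Under $\n_\gamma^{a,b}$, the excursions which reach $y$ have mass $h_\theta(y)/(2\sh(|y|))\ge c$, and their remaining duration has the law of $T$. Thus $c\,E[T^2]\le\sigma^2/l$. Finally, $R$ and $R'$ are mixtures of the same two laws, with odds in the ratio $1-l'/l$. Their total variation distance therefore tends to $0$.

3) It follows that $(V+R-t)/\sigma$ and $(V'+R'+T+s-t)/\sigma$ have the same limits along subsequences. Lemmas \ref{L1} and \ref{L2} give $\tilde g(t-s)/g(t)\to1$. Hence the density \eqref{dens} tends to $M_s^{\theta_*}$, a.s.\ on $\{M_s^{\theta_*}>0\}$. Since $E[M_s^{\theta_*}]=1$ and $P_t^z$ is a probability, Fatou's lemma gives the convergence in total variation.
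\end{proof}

\subsection{Case 2: bounded local time}

In this regime the limit depends on the numbers of marked excursions. Given $(t,z)$ and $n=(n_+,n_-)$, put $\gamma=\gamma_t(z)$ and
\[
\widetilde Q^{z,n}_t=Q[\gamma^+,\infty,b,l,n_+,n_-]\quad\text{if }a\ge b,\qquad
\widetilde Q^{z,n}_t=Q[\gamma^+,a,\infty,l,n_+,n_-]\quad\text{if }a<b .
\]
Write $N_t=(N_t^+,N_t^-)$. Observe that $N_t^++N_t^-\ge1$, and that $\widetilde Q_t^{Z_t,N_t}$ is a function of $\xi_t$.

\begin{prop}\label{PB}
Let $t\to\infty$, $l\to l_*\in(0,\infty)$ and $\theta_t(z)\to\theta_*\in\R^3$ along a sequence. Then $a\vee b\to\infty$, the laws of $N_t$ under $P^z_t$ are tight, and for every $s$,
\[
\sum_n\big\|P_t^z(\,\cdot\,;\,N_t=n)-P_t^z(N_t=n)\,\widetilde Q_t^{z,n}\big\|_s\longrightarrow0 .
\]
\end{prop}

\begin{proof}
Write $\theta_t(z)=(\gamma,p,q)$ and $\Pi=\Pi^{z,\gamma}$. By symmetry we assume $a\ge b$, and allow $x$ to have either sign. Thus $\rho=a/2$. Let $N$ count the marked excursions under $\Pi$.

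1) We have
\begin{equation}\label{mean}
0\le E\zeta-l\,\n_\gamma^{a,b}(\zeta)\le5\,EU_{a\vee b}.
\end{equation}
Suppose that $a$ stays bounded along a subsequence. Since $p$ is bounded, $\gamma$ stays away from $-\lambda_1(a)$, and $t=E\zeta$ is bounded. This is absurd, so $a\to\infty$. As $\gamma>-\lambda_1(a)$, we also get $\gamma_*\ge0$.

By \eqref{height}, the marked Poisson excursions have total intensity $\frac l2(\ct(\rho)-p+\ct(b\wedge\rho)-q)$, which is bounded. So $N$ is tight under $\Pi$.

2) We claim that
\begin{equation}\label{var}
\Var U_a\to\infty,\qquad \n_\gamma^{\rho,\rho}(\zeta^2)=o(\Var U_a),\qquad \sigma^2\le C\Var U_a .
\end{equation}
Recall that $\Var U_a=\sum_jw_j^2\ge\Var U_b$.

If $\gamma\ge0$, then $\sum_jw_j^2\ge c\rho\min(\rho^3,\gamma^{-3/2})$, whereas by scaling $\n_\gamma^{a,a}(\zeta^2)\le C\min(\rho^3,\gamma^{-3/2})$.

If $\gamma<0$, then $w_1^2\ge c\rho^4$. Since $|\gamma|<\lambda_1(\rho)/4$, scaling gives $\n_\gamma^{\rho,\rho}(\zeta^2)\le C\rho^3$. Moreover $\sum_jw_j\le2w_1$, so the duration of a marked excursion has second moment at most $4E[U_a^2]\le Cw_1^2$. These excursions have bounded intensity. This proves \eqref{var} in both cases.

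3) We may assume that $b\to b_*\in(0,\infty]$. Fix a large $r_*$, with $r_*>b_*$ if $b_*<\infty$. Choose integers $J$ such that $r:=a/J\to r_*$. Let $\mathcal H$ be the path stopped when it leaves $(-r,r)$.

Exactly one piece of the path reaches $a$, and it begins with a climb to $a$. Let $V_0$ be the time this climb takes to go from $r$ to $a$. It is independent of $(N,\mathcal H,\zeta-V_0)$. Since $\lambda_j(r)=\lambda_{jJ}(a)$, formula \eqref{prod} shows that $V_0$ is a sum of independent exponential variables with means $w_j$, where $j$ runs over the non-multiples of $J$. Its law is therefore in $\mathcal L$. By \eqref{var}, its variance $\Var U_a-\Var U_r$ is comparable with $\sigma^2$. Let $v_0$ be its density. By \eqref{tilt}, the law of $(N_t,\mathcal H)$ under $P_t^z$ has the density
\[
\mathcal D=\frac{E_\Pi\big[v_0(t-(\zeta-V_0))\mid N,\mathcal H\big]}{g(t)}
\]
with respect to the law of $(N,\mathcal H)$ under $\Pi$. By \eqref{lower}, $\mathcal D\le C$. In particular $N_t$ is tight under $P_t^z$.

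4) Write $\zeta-V_0=\Delta+\Sigma$, where $\Delta$ is the total duration of:
\begin{itemize}
\item the unmarked excursions;
\item the marked excursions, each stopped when it leaves $(-r,r)$;
\item the initial climb to $r$ of the meander, if it is the meander which reaches $a$.
\end{itemize}
The path $\mathcal H$ is made of these pieces. By the description in \S\ref{ssCond}, and the strong Markov property of the climbs at $\pm r$, the variable $\Sigma$ is independent of $\mathcal H$ given $N$. The first contribution to $\Delta$ has variance $o(\sigma^2)$, by \eqref{var}, and the two others are tight. So $(\Delta-d)/\sigma\to0$ in probability, for some constants $d$.

By Lemmas \ref{L1} and \ref{L2}, replacing $\Delta$ by $d$ changes $\mathcal D$ by $o(1)$ in $L^1(\Pi)$. After this replacement, $\mathcal D$ is a function of $N$ only. Consequently
\[
\sum_n\big\|P_t^z(\mathcal H\in\cdot\,;\,N_t=n)-P_t^z(N_t=n)\,\Pi(\mathcal H\in\cdot\mid N=n)\big\|\to0 .
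\]

5) Fix $n$, and compare the laws of $\mathcal H$ under $\Pi(\,\cdot\mid N=n)$ and under $\widetilde Q_t^{z,n}$. They come from the same construction, with two differences.

First, the stopped marked excursions and the final climb have the parameter $\gamma$ in one case and $\gamma^+$ in the other. Since $\gamma-\gamma^+\to0$, this is negligible in total variation.

Secondly, the Poisson intensities are $\n_\gamma^{\rho,b\wedge\rho}$ and $\n_{\gamma^+}^{\infty,b}$. For $y\le\rho$ we have $0\le\ct_\gamma(y)-\sqrt{2\gamma^+}\le1/y$; when $\gamma<0$ this is because $|k|y<\pi/2$. So Lemma \ref{Lcont} applies to both intensities, at any fixed level larger than $r_*$, and the limits are the same.

Hence the two laws of $\mathcal H$ are at distance $o(1)$. To pass from $\mathcal H$ to $\F_s$, let $r_*\to\infty$ and use \eqref{noexp}.
\end{proof}

\subsection{Proofs of the main results}

Propositions \ref{PA} and \ref{PB} hold along arbitrary sequences. By compactness, their conclusions are therefore uniform on the set where $|\theta_t(z)|+1/l$ is bounded by a constant. We integrate them against the law of $Z_t$ under $Q_t$. Under condition (i), this gives for every $s$:
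\begin{gather}
\lim_{K\to\infty}\limsup_{t\to\infty}\big\|Q_t(\,\cdot\,;\,L_t>K)-E_{Q_t}\big[Q^{\theta_t};\,L_t>K\big]\big\|_s=0,\label{A}\\
\lim_{t\to\infty}\big\|Q_t(\,\cdot\,;\,A_t)-E_{Q_t}\big[\widetilde Q_t^{Z_t,N_t};\,A_t\big]\big\|_s=0.\label{B}
\end{gather}
In \eqref{B}, $K$ is fixed and $A_t\subset\{L_t\le K\}$ is any event determined by $(Z_t,N_t)$. Moreover, on $\{L_t\le K\}$, $N_t$ is tight and $\rho_t\to\infty$ in probability.

\begin{proof}[Proof of Theorem \ref{T2}]
1) \emph{Under (i), if the law of $\xi_t$ tends to $\nu$ along a sequence, then $Q_t\to Q^{\nu\Lambda}$ weakly along that sequence.}

We have $\theta_t\in\Theta$. Also $N_t^-\le1$ if $I_t\le\rho_t$, and $N_t^+\le1$ if $S_t\le\rho_t$. With the preceding observations and the continuity of $a(\cdot)$ and $b(\cdot)$, this shows that $\nu$ is carried by the admissible points.

Let $\Phi$ be a bounded continuous functional of the path on $[0,s]$, and choose $K$ with $\nu(l=K)=0$. By \eqref{B} and Lemma \ref{Lcont}, $E_{Q_t}[\Phi;L_t\le K]$ tends to $\int_{\{l\le K\}}Q^\xi(\Phi)\,d\nu$. Also, $E_{Q_t}[Q^{\theta_t}(\Phi);L_t>K]$ tends to $\int_{\{l>K\}}Q^\theta(\Phi)\,d\nu$. Let $K\to\infty$, and use \eqref{A} and Proposition \ref{Pdis}.

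\smallskip
2) \emph{Convergence implies (i).}

Let $\varepsilon>0$, $0<\delta\le\varepsilon/2$ and $0<\eta<1$. Put $\Gamma=\{\eta\le\tau_\delta\le1,\ X^*_{\tau_\delta}<\varepsilon\}$. Let $t>1$, let $z$ satisfy $a,b,l\ge\varepsilon$, and write $\theta_t(z)=(\gamma,p,q)$. The strong Markov property at $\tau_\delta$ gives
\[
P_t^z(\Gamma)=\frac{E\big[1_\Gamma\,m_{t-\tau_\delta}(x,a,b,l-\delta)\big]}{m_t(z)}
\le\frac2{c_0}\,e^{\delta(p+q)/2}\,E\big[1_\Gamma\,e^{-\gamma\tau_\delta}\big].
\]
For the inequality we used \eqref{tilt} and \eqref{lower}, and the fact that replacing $l$ by $l-\delta$ at most halves $\sigma^2$.

Now $\gamma>-\lambda_1(\varepsilon)$ and $p,q\le1/\varepsilon+\sqrt{2\gamma^+}$. The bound thus tends to $0$ if $\gamma\to+\infty$. It also tends to $0$ if $\gamma$ is bounded and $p\wedge q\to-\infty$. So it tends to $0$ as $|\theta_t(z)|\to\infty$. If $Q$ is the limit of $(Q_t)$, it follows that
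\[
\lim_{K\to\infty}\limsup_{t\to\infty}Q_t\big(|\theta_t|+1/L_t>K\big)\le Q(S_1\wedge I_1\wedge L_1<\varepsilon)+Q(\Gamma^c).
\]
Since $Q$ is locally absolutely continuous, the right-hand side is arbitrarily small if we choose $\varepsilon$, then $\delta$, then $\eta$ small enough.

\smallskip
3) \emph{Convergence implies (ii).}

By (i) and the tightness of $N_t$, it is enough to consider the two events of (ii) intersected with $\{|\theta_t|+1/L_t+N_t^+\le K'\}$. Call these intersections $A_t$ and $A_t'$. On both of them, for large $t$, we have $S_t>2I_t$ and $N_t^-=1$.

Under $Q[\gamma,\infty,b,l,n_+,1]$, the marked negative excursion precedes all infinite climbs with probability $1/(1+n_+)$. Independently of this event, the total duration of the finite excursions is at most $s$ with probability at least $1/2$. Here $s$ can be chosen uniformly in $\gamma\ge0$ and $b,l\le K$. When both events occur we have $I_s=b$, and also $L_s=l$ if $n_+=0$. So \eqref{B} gives
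\[
Q_t(A_t)\le C\,Q_t(I_s\in B_t)+o(1),\qquad Q_t(A'_t)\le C\,Q_t\big((I_s,L_s)\in B'_t\big)+o(1).
\]
Both bounds tend to $0$, by \eqref{contig}.

\smallskip
4) \emph{Convergence implies (iii).} By step 1, the limit equals $Q^{\nu\Lambda}$ for every limit point $\nu$. By Proposition \ref{Pmart}, it determines $\nu\Lambda$.

\smallskip
5) \emph{Conditions (i) and (ii) imply \eqref{contig}.}

Let $t\to\infty$ along a sequence, and let $\Gamma_t\in\F_s$ satisfy $P(\Gamma_t)\to0$. Then $Q^\theta(\Gamma_t)\to0$, uniformly for bounded $\theta$. By \eqref{A} and \eqref{B}, it suffices to prove that $\widetilde Q_t^{Z_t,N_t}(\Gamma_t)\to0$ in $Q_t$-probability on the event
\[
\big\{|\theta_t|+L_t+1/L_t+N_t^++N_t^-\le K,\ S_t\ge I_t\big\},
\]
for every $K$; the case $S_t<I_t$ is symmetric. By \eqref{noexp}, we may assume that $\Gamma_t\subset\{X_s^*<r\}$ for a fixed $r$.

Let $\widetilde Q=Q[\gamma,\infty,b,l,n_+,n_-]$ be one of the laws concerned, and put $\bar n=n_++n_-$. Distinguish whether the excursion in progress at time $s$ is marked, and use \eqref{Mtheta} and \eqref{climb}. On the event $\{I_s<b,\ L_s<l\}$, the law $\widetilde Q$ has the density
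\[
e^{-\gamma s+\frac{k+\ct(b)}2L_s}\Big(1-\frac{L_s}l\Big)^{\bar n-1}
\Big[\Big(1-\frac{L_s}l\Big)h_{(\gamma,k,\ct(b))}(X_s)+\frac2l\big(n_+\sh(X_s^+)+n_-\sh(X_s^-)\big)\Big].
\]
This density is uniformly bounded on $\{X_s^*<r\}$.

Since $\bar n\ge1$, outside that event we have $I_s=b$, $\widetilde Q$-a.s. On $\Gamma_t$ this requires $b<r$ and $n_-\ge1$, and hence $n_-=1$ for large $t$. By \eqref{K2}, the restriction of $\widetilde Q$ to $\{I_\infty=b\}$ is then at most $\int Q_+^{\gamma,b,u}\beta(du)$. Comparing the excursions and then the climbs, we have on $\F_s\cap\{X_s^*<r\}$
\[
Q_+^{\gamma,b,u}\le\frac{\omega_0(b,u)}{\omega_\gamma(b,u)}\,\frac{\sh_\gamma(r)}r\,Q_+^{0,b,u}\le C\,Q_+^{0,b,u}.
\]
Put $\varphi_t(i,u)=Q_+^{0,i,u}(\Gamma_t)$. We have shown that
\[
\widetilde Q(\Gamma_t)\le C\,P(\Gamma_t)+C\,1_{\{b<r,\ n_-\ge1\}}\Big(\int_0^K\varphi_t(b,u)\,du+1_{\{n_+=0\}}\,\varphi_t(b,l)\Big).
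\]
By Proposition \ref{Pmart}, $\varphi_t\to0$ in $L^1([0,r]\times[0,K])$. So, for $\varepsilon>0$, the sets
\[
B_t=\Big\{i\le r:\int_0^K\varphi_t(i,u)\,du>\varepsilon\Big\},\qquad
B_t'=\big\{(i,u)\in[0,r]\times[0,K]:\varphi_t(i,u)>\varepsilon\big\}
\]
have Lebesgue measures tending to $0$. Condition (ii) now gives the claim.

\smallskip
6) \emph{Sufficiency.} By (i), (iii) and step 1, $Q_t\to Q^\mu$ weakly. By step 5, along any sequence $t\to\infty$ the densities of $Q_t$ on $\F_s$ are uniformly integrable, and hence relatively compact for the weak topology of $L^1(P)$. Every limit point is a density of $Q^\mu$. Therefore $Q_t(\Gamma)\to Q^\mu(\Gamma)$ for all $\Gamma\in\F_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
1) By Theorem \ref{T2}, any limit has the form $Q^\mu$. By Proposition \ref{Pmart}, $\mu$ is regular and unique. Conversely, if $\mu$ is regular, then $F_t=H(t,Z_t)$ is a weight, and $Q_t=Q^\mu$ on $\F_t$.

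2) If $\gamma$ is constant under $\mu$, then \eqref{Lap} gives $H(t,z)=e^{-\gamma t}f(z)$. The weight $f(Z_t)$ has the limit $Q^\mu$.

Conversely, let $F_t=f(Z_t)$ have the limit $Q^\mu$, and let $(\mathcal P_t)$ be the semigroup of $Z$. The density of $Q_t$ on $\F_s$ is $H_t(s,Z_s)$, where $H_t(s,\cdot)=\mathcal P_{t-s}f/E[F_t]$. Hence, for $s,u>0$,
\[
E[F_{t+u}]\,H_{t+u}(s+u,\cdot)=E[F_t]\,H_t(s,\cdot).
\]
The densities $m_s$ and $m_{s+u}$ are a.e.\ positive on the same set of states. Integrate the identity over any set on which both are bounded below, and let $t\to\infty$. We find that $E[F_{t+u}]/E[F_t]$ has a limit $\psi(u)\in(0,\infty)$, and that $H(s,\cdot)=\psi(u)H(s+u,\cdot)$ a.e.

In particular $H(2,\cdot)^2=H(1,\cdot)H(3,\cdot)$ a.e. By the equality case of Cauchy--Schwarz in \eqref{Lap}, for a.e.\ $z$ the measure $\chi(z,\cdot)$ is carried by one point. This point must be $\log\psi(1)$. So $\gamma=\log\psi(1)$ $\mu$-a.s., and then $\psi(u)=e^{\gamma u}$.
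\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
1) Suppose that the limit $Q^\mu$ exists and that $\mu(\Theta_r)=1$. Every limit point $\nu$ satisfies $\nu\Lambda=\mu$. So $\nu$ is carried by $\{l=\infty,\ \theta\in\Theta_r\}$, and its $\theta$-marginal is $\mu$. This proves necessity. Sufficiency, with convergence in total variation, follows from \eqref{A} and the continuity of $\theta\mapsto Q^\theta$ for $\|\cdot\|_s$.

2) The path is bounded $Q^\mu$-a.s.\ exactly when $\mu$ is carried by the open set $\Theta_b=\{a(\theta)\vee b(\theta)<\infty\}\subset\Theta_r$. For finite $a$ and $b$, the function
\[
\gamma\mapsto\n_\gamma^{a,b}(\zeta)=\tfrac12\,\partial_\gamma\big(\ct_\gamma(a)+\ct_\gamma(b)\big)
\]
decreases continuously and strictly from $\infty$ to $0$ on $(-\lambda_1(a\vee b),\infty)$. Hence $\Psi(\theta)=\big(a,b,1/\n_\gamma^{a,b}(\zeta)\big)$ is a homeomorphism from $\Theta_b$ onto $(0,\infty)^3$.

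Let $\theta_*\in\Theta_b$ and $t\to\infty$. By \eqref{mean}, $\theta_t(z)\to\theta_*$ implies $(a,b,l/t)\to\Psi(\theta_*)$. Conversely, if $(a,b,l/t)\to\Psi(\theta_*)$, then \eqref{mean} shows that for small $\delta>0$ the means of $\zeta$ under the tilts $\gamma_*\pm\delta$ eventually lie on either side of $t$. So $\theta_t(z)\to\theta_*$. Point 2 now follows from point 1.
\end{proof}

\section{Applications}\label{sA}

\subsection{The down-crossings}

Four of the five processes of \cite{RVY2} are functions of $(t,Z_t)$. The fifth reduces to them, through a pathwise form of the identity in law used in the proof of \cite[Lemma 3.22]{RVY2}.

Fix $\alpha<\beta$. Let $\sigma_0=0$. For $j\ge1$, let $\sigma_j$ be the first time from $\sigma_{j-1}$ on at which $X$ is above $\beta$ (for odd $j$) or below $\alpha$ (for even $j$). The number of down-crossings is $D_t=\#\{n\ge1:\sigma_{2n}\le t\}$.

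\begin{prop}
Let $\widehat X_t=\sum_{j\ge0}(-1)^j(X_{t\wedge\sigma_{j+1}}-X_{t\wedge\sigma_j})$, and let $\widehat S$ be its maximum. Then $\widehat X$ is a Brownian motion with the same completed filtration as $X$, and $(X_t,D_t)$ is a.s.\ a fixed function of $(\widehat X_t,\widehat S_t)$. Hence Theorem \ref{T2}, applied to $\widehat X$, gives a necessary and sufficient condition for convergence, and the limit, for every weight $f_t(X_t,D_t)$.
\end{prop}

\begin{proof}
By L\'evy's theorem, $\widehat X$ is a Brownian motion. Put $d_0=0$, $d_1=\beta^+$, $d_2=2\beta^+-\alpha$, and $d_{j+1}=d_j+\beta-\alpha$ for $j\ge2$. By induction, $\sigma_j$ is a.s.\ the first passage time of $\widehat X$ above $d_j$. On $[\sigma_j,\sigma_{j+1})$ we have $X_t=X_{\sigma_j}+(-1)^j(\widehat X_t-d_j)$ and $D_t=\lfloor j/2\rfloor$. The value $X_{\sigma_j}$ is deterministic, and $j$ is determined by $\widehat S_t$.
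\end{proof}

\subsection{Weights involving the maximum, the minimum and the local time}

For a function of $S_t$ alone, or of $L_t$ alone, integrability is the natural sufficient condition \cite{RVY2}. The situation is quite different for the triple: \emph{no compactly supported function $f$ gives a convergent family $(Q_t)$.} Indeed, the limit would have bounded paths, whereas $L_t/t\to0$ under $Q_t$. This contradicts Corollary \ref{C}.

By contrast, the restriction on the support of $\nu$ in \eqref{Anu} can be dropped.

\begin{prop}
For every probability $\nu$ on $(0,\infty)^2$, the weight \eqref{Anu} has the limit $\int Q^{(0,1/a,1/b)}\,\nu(da,db)$. The convergence holds in total variation on every $\F_s$.
\end{prop}

\begin{proof}
Let $\theta=(0,1/a,1/b)$, and let $F_t^{a,b}$ be the integrand of \eqref{Anu}. On $\{X_t>a/2\}$, reflect the path about $a/2$ after its last passage at this level before $t$. This operation preserves the Wiener measure, and on $\{F_t^{a,b}>0\}$ it does not change $F_t^{a,b}$. It turns $X_t$ into $a-X_t$, and so reverses the sign of $2h_\theta(X_t)-1$. The same can be done on $\{X_t<-b/2\}$. Hence $E[F_t^{a,b}(2h_\theta(X_t)-1)]\ge0$, that is,
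\[
E[F_t^{a,b}]\le2E[M_t^\theta]=2\qquad\text{for all }a,b,t .
\]
For fixed $(a,b)$ and $\Gamma\in\F_s$, we have $E[1_\Gamma F_t^{a,b}]\to\frac32Q^\theta(\Gamma)$, by \cite[Theorem 3.18 and Lemma 3.19]{RVY2}. Dominated convergence gives the limit, and Corollary \ref{C} gives the convergence in total variation.
\end{proof}

\section{Further developments}

Two questions are not treated here. First, when (i) or (ii) fails, $(Q_t)$ may still converge weakly to a law which is not locally absolutely continuous, and we have not classified such limits. Secondly, as in \cite{RVY2}, down-crossings are handled separately from $(S_t,I_t,L_t)$. A joint treatment would call for an analogue of \eqref{fact} with local times at several levels.

\end{document}
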